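\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\gl}{g_{\lambda}}
\newcommand{\cl}{c_{\lambda}}
\newcommand{\parag}[1]{\paragraph{\textmd{\textit{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the optimal derivative loss\\ for abstract wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study wave equations whose time-dependent coefficient has modulus of continuity $\omega$, and a derivative bounded by a nonincreasing function $\theta$ that may blow up at the initial time. Ghisi and Gobbino found the largest possible growth of the energy at frequency $\lambda$, and proved that a residual set of coefficients attains it.

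We give a short self-contained proof of their theorem, with the same assumptions and constants. We write the growth rate as the integral of $\min\{\lambda\,\omega(1/\lambda),\theta(t)\}$. A single perturbation, whose amplitude is a moving average of this function and whose phase is locked to the solution, then replaces the two original constructions and the case analysis that combines them.

\vspace{2ex}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35L90 (35B30, 35B65).
\end{abstract}

\section{Introduction}

The subject of this note is the wave equation $u_{tt}-c(t)\Delta u=0$, or more generally
\begin{equation}
u''(t)+c(t)Au(t)=0,
\qquad
u(0)=u_{0},\quad u'(0)=u_{1},
\label{eqn:AWE}
\end{equation}
for a nonnegative self-adjoint operator $A$ on a real Hilbert space $H$. The equation is strictly hyperbolic, namely
\begin{equation}
0<\mu_{1}\leq c(t)\leq\mu_{2}
\qquad\forall t\in[0,T_{0}].
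\label{hp:sh}
\end{equation}

If $c$ oscillates fast, a solution can be less regular than its initial data. The size of this \emph{derivative loss} depends on how much the energy $E_{\lambda}(t):=u'(t)^{2}+\lambda^{2}u(t)^{2}$ of solutions to the scalar equation
\begin{equation}
u''(t)+\lambda^{2}c(t)u(t)=0
\label{eqn:ODE}
\end{equation}
can grow when the frequency $\lambda$ is large.

\parag{Modulus of continuity and first derivative}

Two classical ways of limiting the oscillations are
\begin{align}
|c(t)-c(s)|&\leq\omega(|t-s|)
&&\text{for all }s,t\in[0,T_{0}],
\label{hp:omega}
\\
|c'(t)|&\leq\theta(t)
&&\text{for almost every }t\in(0,T_{0}).
\label{hp:theta}
\end{align}
The first goes back to F.~Colombini, E.~De~Giorgi and S.~Spagnolo~\cite{dgcs}. The second, alone or combined with the first for special $\omega$ and $\theta$, was studied in~\cite{cdsk,cdsr}. M.~Ghisi and M.~Gobbino~\cite{gg:optimal} settled the general case in terms of
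\begin{equation}
m(\lambda):=\min_{s\in[0,T_{0}]}\left\{\lambda\,\omega\left(\frac{1}{\lambda}\right)s+\int_{s}^{T_{0}}\theta(t)\,dt\right\}.
\label{defn:m}
\end{equation}
They showed that, up to constants, $m(\lambda)$ is the largest possible increase of $\log E_{\lambda}$. Hence the derivative loss is never worse than in Table~\ref{table:m} and, when $A$ is unbounded, it is exactly that one for a residual set of coefficients.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}
\hline
$m(\lambda)$ bounded & no derivative loss\\ \hline
$1\ll m(\lambda)\ll\log\lambda$ & arbitrarily small derivative loss\\ \hline
$m(\lambda)$ comparable to $\log\lambda$ & finite derivative loss\\ \hline
$m(\lambda)\gg\log\lambda$ & infinite derivative loss\\ \hline
\end{tabular}
\caption{The classification of~\cite{gg:optimal}, as $\lambda\to+\infty$}
\label{table:m}
\end{table}

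Most of the work in~\cite{gg:optimal} goes into the estimate from below. An explicit solution from~\cite{dgcs} is the basis of two constructions, one for each summand in (\ref{defn:m}), the second of which glues many blocks with different amplitudes. One then locates the minimizer in (\ref{defn:m}), decides which summand dominates, and fits an integer number of periods into a suitable interval. Estimates from above have since been recast in variational form~\cite{gg:fifty} and extended to degenerate equations~\cite{ggr}, but we know of no other proof of the estimate from below in this generality. Our purpose is to give a much shorter one.

\parag{Overview of the technique -- Estimate from above}

We start from the identity
\begin{equation}
m(\lambda)=\int_{0}^{T_{0}}\gl(t)\,dt,
\qquad\text{where}\qquad
\gl(t):=\min\left\{\lambda\,\omega\left(\frac{1}{\lambda}\right),\theta(t)\right\}.
\label{eqn:m-g}
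\end{equation}
Assumptions (\ref{hp:omega}) and (\ref{hp:theta}) together say that $c$ moves by at most $\gl(t)/\lambda$ in $[t,t+1/\lambda]$. Thus the approximate energy of~\cite{dgcs} can be used on the whole of $[0,T_{0}]$, with no splitting point. This is only a small change to the known argument, and it agrees with the viewpoint of~\cite{gg:fifty}, where each set of assumptions provides a competitor for one minimum problem.

\parag{Overview of the technique -- Counterexamples}

Write a solution to $u''+k^{2}(1-p(t))u=0$ in Pr\"ufer's polar coordinates~\cite{pruefer}, namely $ku=\rho\sin\psi$ and $u'=\rho\cos\psi$. Then
\[
\psi'=k(1-p\sin^{2}\psi),
\qquad\qquad
(\log\rho^{2})'=kp\sin(2\psi).
\]
The choice $p=\ep(t)\sin(2\psi)$ makes $\rho$ nondecreasing for any amplitude $\ep(t)\geq 0$, and no derivative of $\ep$ enters the coefficient. We take $\ep(t)$ proportional to the integral of (a truncation of) $\gl$ over the window $[t,t+\pi/k]$. This choice does two jobs.
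\begin{itemize}
\item The window looks forward and $\gl$ is nonincreasing, so both $k\ep$ and $\ep'$ are controlled pointwise by $\gl$. This gives (\ref{hp:omega}) and (\ref{hp:theta}) together.
\item Each window contains a full period of $\sin^{2}(2\psi)$, so one application of Fubini's theorem bounds $\log\rho^{2}$ from below in terms of the integral of $\gl$.
\end{itemize}

\parag{Origin of the ingredients}

Defining a coefficient through the polar angle of its own solution is a known device. It is used to produce embedded eigenvalues of Schr\"odinger operators (see A.~Kiselev~\cite[Section~2]{kiselev}), and Ghisi and Gobbino~\cite{gg:resonance} used it to construct a resonant damping. The use of Baire category in this problem comes from~\cite{gg:residual,gg:critical,gg:finite}. The dense family of initially constant coefficients, and the passage from (\ref{eqn:ODE}) to (\ref{eqn:AWE}), come from~\cite{gg:optimal}. Our contribution is to combine the polar angle with (\ref{eqn:m-g}) and the moving average. We prove every step below, and use no result from these papers.

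\parag{Structure of the paper}

Section~\ref{sec:statements} contains the statements. The two halves of the main theorem are proved in Sections~\ref{sec:above} and~\ref{sec:below}. Section~\ref{sec:loss} deduces Table~\ref{table:m}.

\section{Statements}\label{sec:statements}

\subsection{Notations and main result}

\begin{defn}[Standing assumptions]\label{defn:data}
We fix real numbers $T_{0}>0$ and $\mu_{2}>\mu_{1}>0$, a continuous nonincreasing function $\theta:(0,T_{0})\to(0,+\infty)$, and a \emph{modulus of continuity} $\omega:[0,+\infty)\to[0,+\infty)$. The last term means that $\omega(\sigma)$ is positive for $\sigma>0$ and tends to $0$ as $\sigma\to0^{+}$, and that both $\omega(\sigma)$ and $\sigma/\omega(\sigma)$ are nondecreasing.
\end{defn}

\begin{defn}[Admissible coefficients]
We write $\PS$ for the set of all $c\in C^{0}([0,T_{0}])$ that are locally Lipschitz in $(0,T_{0})$ and satisfy (\ref{hp:sh}), (\ref{hp:omega}) and (\ref{hp:theta}). We give it the uniform distance.
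\end{defn}

Local Lipschitz continuity and (\ref{hp:theta}) amount to $|c(t)-c(s)|\leq\int_{s}^{t}\theta$ for $0<s<t<T_{0}$. Hence $\PS$ is closed in $C^{0}([0,T_{0}])$, and so complete. A subset is \emph{residual} if it contains a countable intersection of dense open sets. By Baire's theorem such a subset is dense.

We write $\En(c,\lambda,t)$ for the energy $E_{\lambda}(t)$ of the solution to (\ref{eqn:ODE}) with $u(0)=0$ and $u'(0)=1$. By uniqueness and continuous dependence for linear differential equations, $\En$ is positive and continuous on $\PS\times(0,+\infty)\times[0,T_{0}]$.

The following is~\cite[Theorem~2.3]{gg:optimal}.

\begin{thm}[Main energy estimates]\label{thm:main}
In the setting of Definition~\ref{defn:data}, define $m(\lambda)$ by (\ref{defn:m}), and put
\[
M_{1}:=\left(\frac{\max\{1,\mu_{2}\}}{\min\{1,\mu_{1}\}}\right)^{2},
\quad
M_{2}:=\frac{1}{\mu_{1}}+\frac{1}{\sqrt{\mu_{1}}},
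\quad
M_{3}:=\frac{1}{128\mu_{2}}\min\left\{1,\frac{\sqrt{\mu_{1}}}{\pi}\right\}.
\]
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(Estimate from above).} If $c\in\PS$ and $\lambda>0$, then all solutions to (\ref{eqn:ODE}) satisfy
\[
E_{\lambda}(t)\leq M_{1}E_{\lambda}(0)\exp(M_{2}\,m(\lambda))
\qquad\forall t\in[0,T_{0}].
\]
\item \emph{(Estimate from below).} Suppose that $m(\lambda)\to+\infty$ as $\lambda\to+\infty$, and let $\lambda_{n}\to+\infty$ be any sequence of positive numbers. Then the coefficients $c$ such that
\begin{equation}
\limsup_{n\to+\infty}\,\En(c,\lambda_{n},t)\exp(-M_{3}\,m(\lambda_{n}))\geq1
\qquad\forall t\in(0,T_{0}]
\label{th:below}
\end{equation}
form a residual subset of $\PS$.
\end{enumerate}
\end{thm}

For the abstract equation we use the spectral theorem to identify $H$ with an $L^{2}$ space on which $A$ is multiplication by $\lambda(\xi)^{2}$, with $\lambda(\xi)\geq0$. For $\beta\in\re$, the space $D(A^{\beta})$ consists of the measurable functions $w$ with $(1+\lambda(\xi)^{2})^{\beta}w\in L^{2}$, and we set $V_{\beta}:=D(A^{\beta+1/2})\times D(A^{\beta})$. The solution to (\ref{eqn:AWE}) is obtained by solving (\ref{eqn:ODE}) for each $\xi$.

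\begin{thm}[Derivative loss]\label{thm:loss}
In the same setting, the solutions to (\ref{eqn:AWE}) have the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item Let $\delta\geq0$ be such that $M_{2}\,m(\lambda)-4\delta\log\lambda$ is bounded from above for $\lambda\geq1$. If $c\in\PS$ and $(u_{0},u_{1})\in V_{\beta}$, then $(u(t),u'(t))\in V_{\beta-\delta}$ for all $t\in[0,T_{0}]$.
\item Suppose that $A$ is unbounded and $m(\lambda)\to+\infty$. Then for every $c$ in a residual subset of $\PS$, and every $\beta\in\re$, there is $(u_{0},u_{1})\in V_{\beta}$ such that
\[
(u(t),u'(t))\notin V_{\beta-\delta}\qquad\forall t\in(0,T_{0}]
\]
whenever $\delta\geq0$ and $M_{3}\,m(\lambda)-8\delta\log\lambda$ is bounded from below for $\lambda\geq1$.
\end{enumerate}
\end{thm}

\subsection{Comments}

\begin{rmk}[The four regimes]
Theorem~\ref{thm:loss} gives Table~\ref{table:m}, and hence~\cite[Theorem~2.4]{gg:optimal}. Statement~(1) applies with $\delta=0$ in the first row, with every $\delta>0$ in the second, and with large $\delta$ in the third. Statement~(2) applies with $\delta=0$ in the second row, with small $\delta>0$ in the third, and with every $\delta$ in the fourth.
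\end{rmk}

\begin{rmk}[Small improvements]
The proof of Theorem~\ref{thm:main} yields $\sqrt{M_{1}}$ in place of $M_{1}$, and $+\infty$ in place of $1$ in (\ref{th:below}). It never uses the continuity of $\theta$.
\end{rmk}

\section{Energy estimates from above}\label{sec:above}

We first check (\ref{eqn:m-g}). Put $L:=\lambda\,\omega(1/\lambda)$. The quantity minimized in (\ref{defn:m}) is the integral of the function equal to $L$ in $(0,s)$ and to $\theta$ in $(s,T_{0})$. This function is at least $\gl$. Since $\theta$ is nonincreasing, it equals $\gl$ when $s=\sup\{t:\theta(t)>L\}$, with $\sup\emptyset:=0$. This proves (\ref{eqn:m-g}).

Now let $c\in\PS$, and extend it by $c(T_{0})$ to the right of $T_{0}$. By (\ref{hp:omega}), (\ref{hp:theta}), and the monotonicity of $\omega$ and $\theta$,
\[
|c(\tau)-c(t)|\leq\frac{\gl(t)}{\lambda}
\qquad\forall t\in(0,T_{0}),\quad\forall\tau\in[t,t+1/\lambda].
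\]
Therefore the $C^{1}$ function $a(t):=\lambda\int_{t}^{t+1/\lambda}c(\tau)\,d\tau$ satisfies
\[
\mu_{1}\leq a\leq\mu_{2},
\qquad
\lambda|a-c|\leq\gl,
\qquad
|a'|\leq\gl.
\]
For a solution $u$ to (\ref{eqn:ODE}), the energy $F:=(u')^{2}+\lambda^{2}au^{2}$ then obeys
\[
|F'|=\left|\lambda^{2}a'u^{2}+2\lambda^{2}(a-c)uu'\right|
\leq\left(\frac{|a'|}{a}+\frac{\lambda|a-c|}{\sqrt{a}}\right)F
\leq M_{2}\,\gl F.
\]
We integrate in either direction, and use $\min\{1,\mu_{1}\}E_{\lambda}\leq F\leq\max\{1,\mu_{2}\}E_{\lambda}$, to get
\[
E_{\lambda}(t)\leq\sqrt{M_{1}}\,E_{\lambda}(s)\exp\left(M_{2}\left|\int_{s}^{t}\gl(\tau)\,d\tau\right|\right)
\qquad\forall s,t\in[0,T_{0}].
\]
Since $M_{1}\geq1$, the case $s=0$ and (\ref{eqn:m-g}) prove statement~(1) of Theorem~\ref{thm:main}.\qed

\medskip

As $\gl\leq\theta$, the same inequality shows that, for all $c\in\PS$, $\lambda>0$ and $t\in(0,T_{0}]$,
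\begin{equation}
\frac{1}{K(t)}\leq\frac{\En(c,\lambda,t)}{\En(c,\lambda,T_{0})}\leq K(t),
\qquad
K(t):=\sqrt{M_{1}}\exp\left(M_{2}\int_{t}^{T_{0}}\theta(\tau)\,d\tau\right).
\label{est:tail}
\end{equation}
The constant $K(t)$ is finite, and depends on neither $c$ nor $\lambda$.

\section{Counterexamples}\label{sec:below}

\subsection{Reduction to a single frequency}

Given $c_{0}\in\PS$ and $0<b<\min\{1,T_{0}/2\}$, consider
\begin{equation}
c_{*}(t):=(1-b)\,c_{0}(\max\{t,2b\})+b\,\frac{\mu_{1}+\mu_{2}}{2}.
\label{defn:c*}
\end{equation}
This function belongs to $\PS$ and is constant in $[0,2b]$. It satisfies (\ref{hp:omega}) with $(1-b)\omega$ in place of $\omega$, and its values are at distance at least $b(\mu_{2}-\mu_{1})/2$ from $\mu_{1}$ and $\mu_{2}$. It tends uniformly to $c_{0}$ as $b\to0^{+}$, so the functions (\ref{defn:c*}) are dense in $\PS$.

\begin{prop}[Resonant perturbation]\label{prop:key}
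Let $c_{*}$ be as in (\ref{defn:c*}). There is a constant $C>0$ such that, for every large enough $\lambda$, some $\cl\in\PS$ satisfies
\[
\|\cl-c_{*}\|_{\infty}\leq\omega(1/\lambda)
\qquad\text{and}\qquad
\En(\cl,\lambda,T_{0})\geq C\exp(2M_{3}\,m(\lambda)).
\]
\end{prop}

This implies statement~(2) of Theorem~\ref{thm:main}. Indeed, for every positive integer $j$ the set
\[
U_{j}:=\bigcup_{n\geq j}\left\{c\in\PS:\En(c,\lambda_{n},T_{0})>j\exp(M_{3}\,m(\lambda_{n}))\right\}
\]
is open. Since $m(\lambda_{n})\to+\infty$, it contains $c_{\lambda_{n}}$ for all large $n$. Hence its closure contains every $c_{*}$, and $U_{j}$ is dense. If $c$ belongs to all the $U_{j}$, then the limsup in (\ref{th:below}) is $+\infty$ for $t=T_{0}$, and by (\ref{est:tail}) for every $t\in(0,T_{0}]$.\qed

\subsection{Proof of Proposition~\ref{prop:key}}

Let $\gamma:=\sqrt{c_{*}(0)}$. Since $\mu_{1}\leq\gamma^{2}\leq\mu_{2}$, the definition of $M_{3}$ gives
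\begin{equation}
4M_{3}\gamma^{2}\leq\frac{1}{32}\min\left\{1,\frac{\gamma}{\pi}\right\}.
\label{est:M3}
\end{equation}

\parag{Definition of the coefficient}

Put $k:=\gamma\lambda$ and $h:=\pi/k$. Let $G$ be equal to $\gl$ in $(0,b)$ and to $0$ in $[b,+\infty)$, and set
\[
\ep(t):=4M_{3}\int_{t}^{t+h}G(s)\,ds
\qquad\forall t\in[0,T_{0}].
\]
This function is Lipschitz continuous and vanishes for $t\geq b$. Since $G$ is nonnegative and nonincreasing, almost everywhere we have
\begin{equation}
0\leq\ep(t)\leq4M_{3}h\,\gl(t),
\qquad
|\ep'(t)|=4M_{3}\big(G(t)-G(t+h)\big)\leq4M_{3}\,\gl(t).
\label{est:ep}
\end{equation}
Note that $h\gl\leq(\pi/\gamma)\,\omega(1/\lambda)$, which tends to $0$. We can thus take $\lambda$ so large that
\begin{equation}
h<b,
\qquad
h\gl\leq1,
\qquad
\ep\leq\frac{1}{2},
\qquad
\omega(1/\lambda)\leq b\min\{\mu_{2}-\mu_{1},\omega(b)\}.
\label{hp:large}
\end{equation}

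Let $\psi\in C^{1}([0,T_{0}])$ be the solution to
\begin{equation}
\psi'=k\left(1-\ep(t)\sin(2\psi)\sin^{2}\psi\right),
\qquad\psi(0)=0.
\label{eqn:psi}
\end{equation}
It exists because the right-hand side is continuous, and uniformly Lipschitz in $\psi$. It satisfies $k/2\leq\psi'\leq3k/2$. We define
\[
p:=\ep\sin(2\psi),
\qquad
\varphi:=\gamma^{2}p,
\qquad
\cl:=c_{*}-\varphi.
\]

\parag{The coefficient is admissible}

The function $\varphi$ is Lipschitz continuous and vanishes for $t\geq b$. From (\ref{est:M3}), (\ref{est:ep}) and $2h\psi'\leq3\pi$ we obtain
\begin{equation}
|\varphi|\leq4M_{3}\gamma^{2}h\gl\leq\frac{1}{2}\,\omega(1/\lambda),
\qquad\quad
|\varphi'|\leq4M_{3}\gamma^{2}(1+3\pi)\gl\leq\gl.
\label{est:phi}
\end{equation}
The first bound gives the estimate for $\|\cl-c_{*}\|_{\infty}$ and, by (\ref{hp:large}), shows that $\cl$ satisfies (\ref{hp:sh}). The second gives (\ref{hp:theta}), because $\cl'=-\varphi'$ in $(0,b)$ and $\cl'=c_{*}'$ in $(b,T_{0})$.

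To check (\ref{hp:omega}), let $s<t$ and $\sigma:=t-s$. By (\ref{est:phi}),
\[
|\varphi(t)-\varphi(s)|\leq\omega(1/\lambda)\min\{1,\lambda\sigma\}\leq\omega(\sigma),
\]
where the last step uses the monotonicity of $\omega(\sigma)$ if $\sigma\geq1/\lambda$, and that of $\sigma/\omega(\sigma)$ otherwise. If $\sigma\leq b$, then $t\leq2b$ or $s\geq b$. Hence one of $c_{*}$ and $\varphi$ is constant in $[s,t]$, and (\ref{hp:omega}) follows. If $\sigma>b$, then by (\ref{hp:large})
\[
|\cl(t)-\cl(s)|\leq(1-b)\,\omega(\sigma)+\omega(1/\lambda)\leq\omega(\sigma).
\]
Thus $\cl\in\PS$.

\parag{Growth of the energy}

In $[0,b]$ we have $\lambda^{2}\cl=k^{2}(1-p)$. In this interval we set
\[
\rho(t):=\exp\left(\frac{k}{2}\int_{0}^{t}\ep(\tau)\sin^{2}(2\psi(\tau))\,d\tau\right),
\qquad
u:=\frac{\rho\sin\psi}{k}.
\]
Then $\rho'=kp\rho\sin\psi\cos\psi$, while (\ref{eqn:psi}) reads $\psi'=k(1-p\sin^{2}\psi)$. It follows that
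\begin{align*}
u'&=p\rho\sin^{2}\psi\cos\psi+\rho\cos\psi\,(1-p\sin^{2}\psi)=\rho\cos\psi,
\\
u''&=kp\rho\sin\psi\cos^{2}\psi-k\rho\sin\psi\,(1-p\sin^{2}\psi)=-k^{2}(1-p)u.
\end{align*}
So $u$ solves (\ref{eqn:ODE}) with coefficient $\cl$ and data $u(0)=0$, $u'(0)=1$. In particular
\begin{equation}
\En(\cl,\lambda,b)=\rho(b)^{2}\left(\cos^{2}\psi(b)+\frac{\sin^{2}\psi(b)}{\gamma^{2}}\right)
\geq\frac{\rho(b)^{2}}{\max\{1,\mu_{2}\}}.
\label{est:E-rho}
\end{equation}

In any interval of length $h$ the angle $\psi$ increases by at least $kh/2=\pi/2$, which is the period of $\sin^{2}(2x)$. Since $k\geq2\psi'/3$, for every $s\in[h,b]$ we find
\[
k\int_{s-h}^{s}\sin^{2}(2\psi(t))\,dt
\geq\frac{2}{3}\int_{\psi(s-h)}^{\psi(s)}\sin^{2}(2x)\,dx
\geq\frac{2}{3}\cdot\frac{\pi}{4}>\frac{1}{2}.
\]
We insert the definition of $\ep$ into that of $\rho$ and exchange the two integrals:
\[
\log\rho(b)^{2}
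=4M_{3}\int_{0}^{b}\gl(s)\left(k\int_{\max\{0,s-h\}}^{s}\sin^{2}(2\psi(t))\,dt\right)ds
\geq2M_{3}\int_{h}^{b}\gl(s)\,ds.
\]
By (\ref{eqn:m-g}) and (\ref{hp:large}), the last integral is at least $m(\lambda)-1-\int_{b}^{T_{0}}\theta$. Together with (\ref{est:E-rho}), and with (\ref{est:tail}) at $t=b$, this gives $\En(\cl,\lambda,T_{0})\geq C\exp(2M_{3}\,m(\lambda))$ with $C>0$ independent of $\lambda$. The proof of Proposition~\ref{prop:key}, and hence of Theorem~\ref{thm:main}, is complete.\qed

\section{Proof of Theorem~\ref{thm:loss}}\label{sec:loss}

The contribution of the region $\lambda(\xi)\geq1$ to the squared norm of $(u(t),u'(t))$ in $V_{\beta}$ is comparable to the integral of $\lambda(\xi)^{4\beta}E_{\lambda(\xi)}(t)$ over that region, with constants that depend only on $\beta$.

\parag{Statement (1)}

For $\lambda\geq1$, Theorem~\ref{thm:main} and the assumption on $\delta$ bound $\lambda^{-4\delta}E_{\lambda}(t)$ by a fixed multiple of $E_{\lambda}(0)$. For $\lambda\leq1$ the coefficient in (\ref{eqn:ODE}) is uniformly bounded, so by Gronwall's lemma $u^{2}+(u')^{2}$ grows at most by a fixed factor. It remains to multiply by the weights and integrate in $\xi$.

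\parag{Statement (2)}

Since $A$ is unbounded, we can choose points $\lambda_{n}$ in the spectrum of $A^{1/2}$ with $\lambda_{1}\geq2$, $\lambda_{n+1}>\lambda_{n}+2$ and $m(\lambda_{n})\geq n$. Let $c$ belong to the residual set where (\ref{th:below}) holds for this sequence. As $\En$ is positive and continuous, there are $r_{n}\in(0,1)$ such that
\[
\En(c,\lambda,t)\geq\frac{1}{2}\,\En(c,\lambda_{n},t)
\qquad\text{if }|\lambda-\lambda_{n}|\leq r_{n}\text{ and }t\in[0,T_{0}].
\]
The sets $\{\xi:|\lambda(\xi)-\lambda_{n}|\leq r_{n}\}$ are disjoint, and each supports a unit vector $e_{n}\in H$ because $\lambda_{n}$ is in the spectrum. We take
\[
u_{0}:=0,
\qquad
u_{1}:=\sum_{n=1}^{\infty}\lambda_{n}^{-2\beta}\exp\left(-\frac{M_{3}}{4}\,m(\lambda_{n})\right)e_{n}.
\]
Then $u_{1}\in D(A^{\beta})$ because $m(\lambda_{n})\geq n$. The squared norm of $(u(t),u'(t))$ in $V_{\beta-\delta}$ is at least a positive constant times
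\[
\sum_{n=1}^{\infty}
\Big[\En(c,\lambda_{n},t)\exp(-M_{3}\,m(\lambda_{n}))\Big]\cdot
\exp\left(\frac{M_{3}\,m(\lambda_{n})-8\delta\log\lambda_{n}}{2}\right).
\]
For $t\in(0,T_{0}]$ the first factor does not tend to $0$, by (\ref{th:below}). The second is bounded away from $0$ by the assumption on $\delta$. Hence the series diverges.\qed

\end{document}
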